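\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\axiomfont[1]{\textsf{\textup{#1}}}
\newcommand{\zfc}{\axiomfont{ZFC}}
\newcommand{\sch}{\axiomfont{SCH}}
\newcommand{\gch}{\axiomfont{GCH}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\renewcommand{\mid}{\mathrel{|}\allowbreak}
\def\br{\blacktriangleright}
\def\s{\subseteq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\col}{Col}

\title[Reflection and the failure of SCH]{Stationary reflection and the failure of SCH\\ via guiding generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

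\begin{document}
\begin{abstract}
We give a short proof of a theorem of Poveda, Rinot and Sinapova.
The proof needs no forcing iteration, no Prikry lemma and no preparation of the ground model.
We extend an iterated ultrapower using Cohen generics that already exist in $V$,
and recognize the outcome as a generic extension by a covering argument.
This also yields a $\kappa^+$-cc forcing.

{\bf Theorem.} Let $\kappa$ be the supremum of an increasing $\omega$-sequence of supercompact cardinals.
Then some $\kappa^+$-cc poset preserves all cofinalities and forces that $\kappa$ is a strong limit, that $2^\kappa=\kappa^{++}$,
and that any finitely many stationary subsets of $\kappa^+$ have a common reflection point.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A supercompact cardinal affects the universe above it in two familiar ways.
It makes stationary sets of small cofinality reflect,
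and, by a theorem of Solovay \cite{solovay}, it imposes the Singular Cardinal Hypothesis ($\sch$).
Thus, if $\kappa$ is the limit of an increasing $\omega$-sequence of supercompact cardinals,
then all stationary subsets of $\kappa^+$ reflect and $2^\kappa=\kappa^+$.
Can one destroy the second feature while keeping the first?

The first attack on this problem is in Sharon's thesis \cite{sharon}.
He blows up $2^\kappa$ with an extender-based Prikry forcing, and then iterates to kill the non-reflecting stationary sets.
Poveda, Rinot and Sinapova found a gap in the proof of the chain condition of this iteration.
They closed it by developing the theory of $\Sigma$-Prikry forcing \cite{partI,partII},
which gave them simultaneous reflection for finite families as well.

A second route avoids the iteration by using Gitik's forcing with overlapping extenders \cite{gitik19}.
Ben-Neria, Hayut and Unger \cite{bhu} proved that this forcing gives reflection.
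They force over $V$ with a full-support product of Cohen posets,
transform the generic into a generic for Gitik's forcing over an iterated ultrapower,
and analyze the resulting model. Gitik \cite{gitik22} gave a direct proof.
Both arguments rest on the definition of the overlapping-extender forcing and on its Prikry-type analysis.
For later work, concerning small cardinals and weaker hypotheses, see \cite{bs,oren}.

In this paper, we show that no Prikry-type forcing has to be defined or analyzed.

\begin{theorem}\label{main}
Let $\langle\kappa_n\mid n<\omega\rangle$ be a strictly increasing sequence of supercompact cardinals with supremum $\kappa$,
and let $\lambda$ be an infinite cardinal with $\lambda^\kappa=\lambda$.
Then there is a $\kappa^+$-cc poset that preserves all cofinalities and forces the following:
\begin{enumerate}
\item $\kappa$ is a strong limit cardinal;
\item $2^\kappa=\lambda$;
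\item every finite family of stationary subsets of $\kappa^+$ reflects simultaneously.
\end{enumerate}
\end{theorem}

The case $\lambda=\kappa^{++}$ is the main theorem announced in \cite{partI}.
It appears there as Theorem~1.2, under the additional assumption that the $\kappa_n$'s are Laver-indestructible.
We assume neither indestructibility nor $\gch$.

Here is the idea. We iterate $V$ by long extenders on $\kappa_0,\kappa_1,\ldots$,
obtaining models $M_n$ with direct limit $j_\omega:V\rightarrow M_\omega$.
Each ordinal below $j_\omega(\lambda)$ has a thread of preimages in the $M_n$'s, and we wish to adjoin all these threads to $M_\omega$.
However, a thread is only defined from some point on, and $M_n$ cannot tell where the early threads begin.
The remedy is a function $g_n$ that inverts the $n^{th}$ ultrapower map and is Cohen generic over $M_{n+1}$.
With these functions, every thread may be continued down to level $0$,
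and the list of completed threads belongs to all the models $W_n:=M_n[g_0,\ldots,g_{n-1}]$.

The key observation is that supercompactness provides such a function $g_n$ \emph{inside} $M_n$ (Lemma~\ref{guide}).
So $W_n$ extends $M_n$ by just finitely many Cohen posets, and their chain condition lies below the next supercompact cardinal.
Everything else follows from this chain condition.
It shows that the threads are generic over $M_\omega$, that reflection holds in $W_n$, and that stationary sets pull back to stationary sets of $W_n$.

Several of the ingredients are borrowed.
Obtaining a Prikry-type extension inside an intersection of iterates goes back to Bukovsk\'y \cite{buk-cof} and Dehornoy \cite{dehornoy},
and Hayut \cite{hayut} has treated extender-based examples without defining the forcing.
The shape of our model is that of \cite{gitik19}, as presented in \cite{bhu}, which is the closest earlier work.
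There, too, Cohen functions are made to invert the ultrapower maps, but they come from forcing over $V$.
Proving reflection by moving stationary sets along an iterated ultrapower is the method of \cite{hu,bhu}.
Building generics over ultrapowers by counting antichains is a standard technique (see \cite{cummings}),
and Lemmas \ref{buk} and \ref{smallcc} are known; we include their proofs.
What we add is the use of Lemma~\ref{guide} in place of forcing over $V$, and the argument that this makes possible.

\begin{remark}
By \cite[Corollary~5.4]{partI}, if $\lambda>\kappa^+$, then ``finite'' cannot be replaced by ``countable'' in Theorem~\ref{main}.
No result of \cite{partI} is used in our proof.
In particular, we bypass the poset of \cite[Theorem~1.1]{partI} for killing a single stationary set.
\end{remark}

\subsection{Notation and conventions}
Stronger conditions are smaller, and posets need not be antisymmetric.
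We write $E^\nu_{<\rho}$ for $\{\alpha<\nu\mid\cf(\alpha)<\rho\}$.
A family of subsets of $\nu$ \emph{reflects simultaneously at $\delta<\nu$} iff $\cf(\delta)>\omega$
and each member of the family is stationary in $\delta$.

For an inaccessible $\rho$, let $\mathbb C(\rho,\lambda)$ be the poset of all partial functions from $\lambda$ to $\rho$ of size less than $\rho$,
ordered by reverse inclusion. It is $\rho$-closed and $\rho^+$-cc, so it preserves cofinalities.
A generic filter for it is identified with its union.

We use textbook facts about forcing, extenders and iterated ultrapowers \cite{jech,kanamori}.
We also use Solovay's theorem \cite{solovay} that $2^\nu=\nu^+$ for every singular strong limit cardinal $\nu$ above a supercompact cardinal.

\section{A criterion for genericity}

Our poset will be supplied by the following form of Bukovsk\'y's theorem \cite{buk-gen}.
The proof by infinitary logic is adapted from Friedman, Fuchino and Sakai \cite{ffs}.

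\begin{lemma}\label{buk} Suppose:
\begin{itemize}
\item $M$ is an inner model of $\zfc$ in which $\mu$ is a regular uncountable cardinal and $\lambda$ is an infinite cardinal with $\lambda^{<\mu}=\lambda$;
\item $W$ is an intersection of inner models of $\zfc$, each of which includes $M$;
\item for every function $f\in W$ from an ordinal to the ordinals, there is a function $F\in M$ such that
$f(\alpha)\in F(\alpha)$ and $|F(\alpha)|^M<\mu$ for all $\alpha\in\dom(f)$.
\end{itemize}
Then, for every $X\s\lambda$ in $W$, there are a poset $\mathbb B\in M$ and a $\mathbb B$-generic filter $G$ over $M$
such that $X\in M[G]\s W$ and, in $M$, $\mathbb B$ is $\mu$-cc and has size at most $\lambda$.
\end{lemma}
\begin{proof}
In $M$, let $\mathcal L$ be the set of propositional formulas built from variables $v_\xi$ ($\xi<\lambda$)
by negation and by disjunction of sets of size less than $\mu$. Then $|\mathcal L|^M=\lambda$.
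Any $Y\s\lambda$ assigns truth values to these formulas, where $v_\xi$ is read as ``$\xi\in Y$''.

Fix well-orderings of $\mathcal L$ and $\mathcal P(\mathcal L)^M$ in $M$.
Consider the function that sends $\Phi\in\mathcal P(\mathcal L)^M$ to the first member of $\Phi$ that $X$ satisfies,
and to some fixed formula if there is none. It belongs to $W$.
By the covering hypothesis, there is $F\in M$ with $F(\Phi)\s\Phi$ and $|F(\Phi)|^M<\mu$ for all $\Phi\in\mathcal P(\mathcal L)^M$,
such that $X$ is \emph{admissible} in the following sense:
for every $\Phi\in\mathcal P(\mathcal L)^M$, if it satisfies a member of $\Phi$, then it satisfies a member of $F(\Phi)$.

Let $h$ be $\col(\omega,(2^\lambda)^M)$-generic over $V$.
Let $\mathbb B$ consist of the formulas of $\mathcal L$ that are satisfied by some admissible $Y\s\lambda$ in $M[h]$,
and put $\varphi\le\psi$ iff $\varphi\wedge\neg\psi\notin\mathbb B$.
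By the homogeneity of the collapse, $\mathbb B\in M$.
Two conditions are compatible iff their conjunction is in $\mathbb B$.

The existence of an admissible set satisfying a given formula is a $\Sigma^1_1$ statement about a real of $M[h]$,
so it is absolute between $M[h]$ and $V[h]$. Hence
$$G:=\{\varphi\in\mathcal L\mid X\text{ satisfies }\varphi\}$$
is a subset of $\mathbb B$. It is closed under conjunctions.
It is also upward closed, since $\varphi\le\psi$ implies that $X$ does not satisfy $\varphi\wedge\neg\psi$.

$\br$ Let $\Phi\in M$ be an antichain, and let $\varphi\in\Phi$.
An admissible set satisfying $\varphi$ satisfies some $\psi\in F(\Phi)$.
Then $\varphi$ and $\psi$ are compatible, and hence equal. So $\Phi=F(\Phi)$, and $\mathbb B$ is $\mu$-cc in $M$.

$\br$ Let $\Phi\in M$ be a maximal antichain. By the above, $\neg\bigvee\Phi$ belongs to $\mathcal L$, and by maximality it does not belong to $\mathbb B$.
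So $X$ satisfies a member of $\Phi$. Thus, $G$ is generic over $M$.

Finally, $X=\{\xi<\lambda\mid v_\xi\in G\}$ is in $M[G]$. As $G\in W$, we have $M[G]\s W$.
\end{proof}

\section{Guiding generics}

For the rest of the paper, let $\langle\kappa_n\mid n<\omega\rangle$, $\kappa$ and $\lambda$ be as in Theorem~\ref{main}.
Denote $\mu:=\kappa^+$ and $\mathbb C_n:=\mathbb C(\kappa_n,\lambda)$.
Fix a cardinal $\chi=\beth_\chi>\lambda$ of cofinality $\mu$.
Then $\chi^\kappa=\chi$ and, by Solovay's theorem, $2^\chi=\chi^+$.

\begin{lemma}\label{guide}
For every $n<\omega$, there are an extender $E_n$ and a function $\gamma_n$, both in $V$,
such that the ultrapower map $j:V\rightarrow M$ by $E_n$ satisfies:
\begin{enumerate}
\item\label{g1} $\crit(j)=\kappa_n$, $j(\kappa_n)>\chi$ and $V_\chi\s M$;
\item\label{g2} every element of $M$ belongs to $j(y)$ for some set $y$ of size at most $\kappa_n$;
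\item\label{g3} $\gamma_n$ is $j(\mathbb C_n)$-generic over $M$, and $\gamma_n(j(\alpha))=\alpha$ for all $\alpha<\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i:V\rightarrow M^*$ be the ultrapower by a normal fine measure on $\mathcal P_{\kappa_n}(\chi)$.
So $i(\kappa_n)>\chi$, and $M^*$ is closed under $\chi$-sequences.
In particular, $p:=\{(i(\alpha),\alpha)\mid\alpha<\lambda\}$ is a condition in $i(\mathbb C_n)$,
and $i(\mathbb C_n)$ is $\chi^+$-closed in $V$.
Each subset of $i(\mathbb C_n)$ in $M^*$ is represented by a function from $\mathcal P_{\kappa_n}(\chi)$ to $\mathcal P(\mathbb C_n)$,
so there are at most $\chi^\chi=\chi^+$ many of them.
We may therefore meet the dense sets of $M^*$ one at a time,
and obtain in $V$ an $i(\mathbb C_n)$-generic filter $H$ over $M^*$ with $p\in H$.

Let $E_n$ be the $(\kappa_n,i(\kappa_n))$-extender derived from $i$. Its ultrapower $M$ is the transitive collapse of the elementary submodel
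$$Z:=\{i(f)(\xi)\mid f:\kappa_n\rightarrow V,\ \xi<i(\kappa_n)\}=\bigcup\{i(y)\mid |y|\le\kappa_n\}$$
of $M^*$, and $j=\pi\circ i$, where $\pi:Z\rightarrow M$ is the collapsing map. This gives Clause~\eqref{g2}.
The transitive set $i(V_{\kappa_n})$ is included in $Z$, so $\pi$ is the identity on it and $j(\kappa_n)=i(\kappa_n)$.
As $V_\chi\s i(V_{\kappa_n})$, Clause~\eqref{g1} follows.

The set $\pi[H\cap Z]$ is a filter on $j(\mathbb C_n)$, because $H\cap Z$ is closed under finite unions and is upward closed in $Z$.
Let $A\in Z$ be a maximal antichain of $i(\mathbb C_n)$.
By the chain condition, $Z$ contains a surjection from $i(\kappa_n)$ onto $A$.
Since $i(\kappa_n)\s Z$, we get that $A\s Z$, and so $H\cap Z$ meets $A$.
Thus, $\pi[H\cap Z]$ is generic over $M$. Let $\gamma_n$ be its union.
For each $\alpha<\lambda$, the condition $\{(i(\alpha),\alpha)\}$ lies in $H\cap Z$, and $\pi$ maps it to $\{(j(\alpha),\alpha)\}$.
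This proves Clause~\eqref{g3}.
\end{proof}

\section{Blowing up the power}\label{power}

Fix a sequence $\langle(E_n,\gamma_n)\mid n<\omega\rangle$ as in Lemma~\ref{guide}.
Define an iterated ultrapower $\langle M_n,j_{m,n}\mid m\le n\le\omega\rangle$ as follows, writing $j_n$ for $j_{0,n}$.
Let $M_0:=V$, let $j_{n,n+1}:M_n\rightarrow M_{n+1}$ be the ultrapower of $M_n$ by $j_n(E_n)$, and let $M_\omega$ be the direct limit.
The part of the iteration from $M_n$ onward is definable in $M_n$, from the parameter $j_n(\langle E_m\mid m<\omega\rangle)$.
In particular, $M_0\supseteq M_1\supseteq\cdots\supseteq M_\omega$, where $M_\omega$ is well-founded and is taken to be transitive.\footnote{This is Gaifman's argument.
If well-foundedness fails, let $\alpha$ be least such that, for some $m$, the iteration of $V$ by $E_m,E_{m+1},\ldots$ is ill-founded below the image of $\alpha$.
Some finite iterate then sees that an ordinal smaller than its image of $\alpha$ has the same property, contradicting elementarity.}

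For $n\le\omega$, denote $\mu_n:=j_n(\mu)$, $\lambda_n:=j_n(\lambda)$ and $\chi_n:=j_n(\chi)$.
For $n<\omega$, denote $\rho_n:=j_n(\kappa_n)$ and $\sigma_n:=j_{n+1}(\kappa_n)$.
By Lemma~\ref{guide}\eqref{g1} and elementarity,
$$\rho_n<\mu_n\le\lambda_n<\chi_n<\sigma_n<\rho_{n+1}.$$
It follows that $\crit(j_{n,\omega})=\rho_n$ and $j_\omega(\kappa_n)=\sigma_n$, so that
$$j_\omega(\kappa)=\sup_{n<\omega}\sigma_n=\sup_{n<\omega}\rho_n=\sup_{n<\omega}\chi_n.$$
The same clause implies that, for all $m\le n<\omega$, the models $M_m$ and $M_n$ have the same sets of rank less than $\chi_m$.

\begin{lemma}\label{hull}
Suppose that $x_n\in M_n$ for each $n<\omega$. Then there is a set $Y$ of size at most $\kappa$ such that $x_n\in j_n(Y)$ for all $n<\omega$.
\end{lemma}
\begin{proof}
By taking a countable union, it suffices to handle a single $x\in M_n$. We use induction on $n$, the case $n=0$ being trivial.
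Let $x\in M_{n+1}$. By Lemma~\ref{guide}\eqref{g2}, $x\in j_{n,n+1}(z)$ for some $z\in M_n$ with $|z|^{M_n}\le j_n(\kappa)$.
Fix $Y$ of size at most $\kappa$ with $z\in j_n(Y)$, and let $Y':=\bigcup\{y\in Y\mid |y|\le\kappa\}$.
Then $|Y'|\le\kappa$ and $z\s j_n(Y')$. Hence $x\in j_{n+1}(Y')$.
\end{proof}

Put $g_n:=j_n(\gamma_n)$. By Lemma~\ref{guide}\eqref{g3} and elementarity,
$g_n:\lambda_{n+1}\rightarrow\sigma_n$ is an element of $M_n$ that is $j_{n+1}(\mathbb C_n)$-generic over $M_{n+1}$, and
\begin{equation}\tag{$*$}\label{invert}
g_n(j_{n,n+1}(\alpha))=\alpha\text{ for all }\alpha<\lambda_n.
\end{equation}

\begin{definition}
For each $n<\omega$, let $\mathbb Q_n:=\prod_{m<n}j_{m+1}(\mathbb C_m)$ and $W_n:=M_n[g_0,\ldots,g_{n-1}]$. Let $W:=\bigcap_{n<\omega}W_n$.
\end{definition}

\begin{lemma}\label{wn} Let $n<\omega$.
\begin{enumerate}
\item In $M_n$, the poset $\mathbb Q_n$ has size less than $\chi_n$, preserves cofinalities, and is $\theta$-cc for some regular uncountable $\theta<\rho_n$;
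\item $\langle g_m\mid m<n\rangle$ is $\mathbb Q_n$-generic over $M_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $n>0$. For each $m<n$, the models $M_{m+1}$ and $M_n$ agree below rank $\chi_{m+1}$.
So, in $M_n$, the poset $\mathbb Q_n$ has rank, and hence size, less than $\chi_n$.
It is equal there to $\prod_{m<n}\mathbb C(\sigma_m,\lambda_{m+1})$, and $\sigma_0<\cdots<\sigma_{n-1}$ are inaccessible.
Force with the factors one at a time, from the last to the first.
By closure, each step leaves the remaining factors unchanged and the remaining $\sigma_m$'s inaccessible.
Thus, each step preserves cofinalities and is $\theta$-cc for $\theta:=(\sigma_{n-1}^+)^{M_n}<\rho_n$. The same is then true of $\mathbb Q_n$.

(2) Suppose that this holds for $n$. As $\mathbb Q_n\in M_{n+1}$ and $M_{n+1}[g_n]\s M_n$,
the sequence $\langle g_m\mid m<n\rangle$ is $\mathbb Q_n$-generic over $M_{n+1}[g_n]$.
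By the product lemma, the assertion holds for $n+1$.
\end{proof}

\begin{lemma}\label{threads}
$W$ contains an injective sequence $\langle t_\alpha\mid\alpha<\lambda_\omega\rangle$ of functions from $\omega$ to $j_\omega(\kappa)$.
\end{lemma}
\begin{proof}
Define $r_m:\lambda_{m+1}\rightarrow\lambda_m$ by letting $r_m(\beta):=g_m(\beta)$ if $g_m(\beta)<\lambda_m$, and $r_m(\beta):=0$ otherwise.
Let $\alpha<\lambda_\omega$. For all large $m$, $\alpha$ has a preimage $\alpha_m<\lambda_m$ under $j_{m,\omega}$,
and then $r_m(\alpha_{m+1})=\alpha_m$ by \eqref{invert}.
So there is a unique $t_\alpha\in\prod_{m<\omega}\lambda_m$ such that:
\begin{itemize}
\item $j_{m,\omega}(t_\alpha(m))=\alpha$ for all large $m$;
\item $t_\alpha(m)=r_m(t_\alpha(m+1))$ for all $m$.
\end{itemize}
By the first property, $\alpha\mapsto t_\alpha$ is injective.

Now, fix $n<\omega$. The sequences $\langle j_{m,\omega}\restriction\lambda_m\mid n\le m<\omega\rangle$ and $\langle r_m\mid n\le m<\omega\rangle$
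belong to $M_n$, which computes them from $j_n(\langle(E_m,\gamma_m)\mid m<\omega\rangle)$ and $\lambda_n$.
The functions $r_0,\ldots,r_{n-1}$ belong to $W_n$.
The two properties refer to nothing else, so $\langle t_\alpha\mid\alpha<\lambda_\omega\rangle\in W_n$.
\end{proof}

\begin{lemma}\label{cover}
For every function $f\in W$ from an ordinal to the ordinals, there is a function $F\in M_\omega$ such that
$f(\alpha)\in F(\alpha)$ and $|F(\alpha)|^{M_\omega}<\mu_\omega$ for all $\alpha\in\dom(f)$.
\end{lemma}
\begin{proof}
Fix an ordinal $\zeta$ with $f\s j_\omega(\zeta)\times j_\omega(\zeta)$, and let $\mathcal F$ be the set of all functions from $\zeta$ to $[\zeta]^{\le\kappa}$.
For each $n<\omega$, the partial function
$$f_n:=\{(\alpha,\beta)\in j_n(\zeta)\times j_n(\zeta)\mid (j_{n,\omega}(\alpha),j_{n,\omega}(\beta))\in f\}$$
belongs to $W_n$. By the chain condition of $\mathbb Q_n$,
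there is $F_n\in j_n(\mathcal F)$ such that $f_n(\alpha)\in F_n(\alpha)$ for all $\alpha\in\dom(f_n)$.
By Lemma~\ref{hull}, fix $Y\s\mathcal F$ of size at most $\kappa$ with $F_n\in j_n(Y)$ for all $n$.
Let $F^*\in\mathcal F$ be the pointwise union of the members of $Y$.
Then $f_n(\alpha)\in j_n(F^*)(\alpha)$ for all $n$ and all $\alpha\in\dom(f_n)$.
Every pair in $f$ is the $j_{n,\omega}$-image of a pair in $f_n$ for some $n$. So $F:=j_\omega(F^*)$ is as required.
\end{proof}

Using G\"odel's pairing function, code the sequence of Lemma~\ref{threads} by a set $X\s\lambda_\omega$ in $W$.
By Lemma~\ref{cover}, we may apply Lemma~\ref{buk} to $M_\omega$, $\mu_\omega$, $\lambda_\omega$, $W$ and $X$.
We get a poset $\mathbb B$ that, in $M_\omega$, is $\mu_\omega$-cc and has size at most $\lambda_\omega$,
along with a $\mathbb B$-generic extension $N$ of $M_\omega$ such that
$$X\in N\s W.$$

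\begin{cor}\label{arith}
$M_\omega$ and $N$ have the same cofinalities. In $N$, $j_\omega(\kappa)$ is a strong limit cardinal and $2^{j_\omega(\kappa)}=\lambda_\omega$.
\end{cor}
\begin{proof}
Let $\nu$ be regular in $M_\omega$. If $\nu\ge\mu_\omega$, then $\nu$ is regular in $N$ by the chain condition.
Otherwise, $\nu<j_\omega(\kappa)$, and so $\nu<\rho_n=\crit(j_{n,\omega})$ for some $n$.
Then $\nu$ is regular in $M_n$, hence in $W_n$ by Lemma~\ref{wn}, and hence in the smaller model $N$.

Since $\mathbb Q_n$ has size less than $\chi_n$, the cardinal $\chi_n$ remains a strong limit in $W_n$, and therefore it is a strong limit in $N$.
So the same holds for $j_\omega(\kappa)=\sup_{n<\omega}\chi_n$.

As $X\in N$, we have $2^{j_\omega(\kappa)}\ge\lambda_\omega$ in $N$.
On the other hand, $M_\omega$ has at most $j_\omega((\lambda^\kappa)^\kappa)=\lambda_\omega$ many nice $\mathbb B$-names for subsets of $j_\omega(\kappa)$.
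\end{proof}

\section{Simultaneous stationary reflection}

We keep the notation of Section~\ref{power}. Reflection in the models $W_n$ comes from the following folklore fact.

\begin{lemma}\label{smallcc}
Suppose that $\theta<\rho<\nu$ are regular uncountable cardinals, $\rho$ is supercompact, and $\mathbb Q$ is a $\theta$-cc poset that preserves cofinalities.
Then, in every extension by $\mathbb Q$, each finite family of stationary subsets of $E^\nu_{<\rho}$
reflects simultaneously at a point of $E^\nu_{<\rho}$.
\end{lemma}
\begin{proof}
Let $i:V\rightarrow M$ witness that $\rho$ is $\nu$-supercompact, and let $H$ be $\mathbb Q$-generic.
The poset $i(\mathbb Q)$ is $\theta$-cc in $M$ and, by the closure of $M$, also in $V$.
For every maximal antichain $A\s\mathbb Q$, we have $i(A)=i[A]$, so $i\restriction\mathbb Q$ is a complete embedding into $i(\mathbb Q)$.
Force to get an $i(\mathbb Q)$-generic $H'\supseteq i[H]$ over $V$, and lift $i$ to $i:V[H]\rightarrow M[H']$.
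Put $\delta:=\sup(i[\nu])$. Then $\delta<i(\nu)$, and $\delta$ has cofinality $\nu<i(\rho)$ both in $M[H']$ and in $V[H']$.

Let $T\s E^\nu_{<\rho}$ be stationary in $V[H]$, and let $C\in M[H']$ be a club in $\delta$.
The set of limit ordinals $\alpha<\nu$ with $\sup(i[\alpha])\in C$ is a club in $V[H']$.
By the chain condition, it includes a club from $V$, so it contains some $\alpha\in T$.
As $\cf^V(\alpha)<\rho$, we get that $i(\alpha)=\sup(i[\alpha])\in C\cap i(T)$.
Thus, in $M[H']$, all such sets $i(T)$ are stationary in the same $\delta$. The conclusion follows by elementarity.
\end{proof}

For $T\s\mu_\omega$ in $N$ and $n<\omega$, denote
$$T_n:=\{\alpha<\mu_n\mid j_{n,\omega}(\alpha)\in T\}.$$
Since $N\s W_n$ and $j_{n,\omega}\restriction\mu_n\in M_n$, the set $T_n$ belongs to $W_n$.

\begin{lemma}\label{pullback}
Suppose that $T\s\mu_\omega$ is stationary in $N$. Then, for all large $n<\omega$, $T_n$ is stationary in $W_n$.
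\end{lemma}
\begin{proof}
For each $n$, choose a club $C_n\in M_n$ in $\mu_n$, making it disjoint from $T_n$ whenever $T_n$ is nonstationary in $W_n$.
This is possible by the chain condition of $\mathbb Q_n$.
By Lemma~\ref{hull}, there is a family $Y$ of at most $\kappa$ many clubs in $\mu$ such that $C_n\in j_n(Y)$ for all $n$.
Then $C:=\bigcap Y$ is a club in $\mu$, and $j_n(C)\s C_n$ for all $n$.

As $j_\omega(C)\in N$, we may pick $\alpha\in T\cap j_\omega(C)$.
For all large $n$, $\alpha$ has a preimage under $j_{n,\omega}$, and this preimage lies in $T_n\cap C_n$.
By the choice of $C_n$, for each such $n$, $T_n$ is stationary in $W_n$.
\end{proof}

\begin{theorem}\label{reflection}
In $N$, every finite family of stationary subsets of $\mu_\omega$ reflects simultaneously.
\end{theorem}
\begin{proof}
Let $\mathcal T$ be such a family. In $M_\omega$, every ordinal below $\mu_\omega$ has cofinality less than $j_\omega(\kappa)=\sup_{m<\omega}\sigma_m$.
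By shrinking the sets, we may thus assume that, for some $m<\omega$, all elements of $\bigcup\mathcal T$ have cofinality less than $\sigma_m$ in $M_\omega$.
As $\mathcal T$ is finite, Lemma~\ref{pullback} provides a single $n>m$ such that $T_n$ is stationary in $W_n$ for all $T\in\mathcal T$.
By the elementarity of $j_{n,\omega}$, the elements of these sets have cofinality less than $\sigma_m<\rho_n$ in $M_n$.

The cardinal $\rho_n$ is supercompact in $M_n$. By Lemma~\ref{wn}, we may apply Lemma~\ref{smallcc} there to $\rho_n$, $\mu_n$ and $\mathbb Q_n$.
We get $\delta<\mu_n$ with $\omega<\cf^{M_n}(\delta)<\rho_n$ such that, in $W_n$, the family $\{T_n\mid T\in\mathcal T\}$ reflects simultaneously at $\delta$.

Fix a club $e\in M_n$ in $\delta$ of order type $\cf^{M_n}(\delta)$, and put $\delta^*:=j_{n,\omega}(\delta)$.
This order type is below the critical point of $j_{n,\omega}$.
So $j_{n,\omega}\restriction e$, which belongs to $M_n$, is an order-isomorphism from $e$ onto the club $j_{n,\omega}(e)$ in $\delta^*$.
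For each $T\in\mathcal T$, it maps $T_n\cap e$ into $T$.
Hence, in $W_n$, the family $\mathcal T$ reflects simultaneously at $\delta^*$.
This remains true in the smaller model $N$.
\end{proof}

\section{Conclusion}

It remains to transfer the construction from $M_\omega$ to $V$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{arith} and Theorem~\ref{reflection}, the $\mathbb B$-generic extension $N$ of $M_\omega$ preserves cofinalities
and satisfies Clauses (1)--(3) for $j_\omega(\kappa)$ and $j_\omega(\lambda)$.
Some condition $b\in\mathbb B$ forces all of this over $M_\omega$.
So the part of $\mathbb B$ below $b$ witnesses, in $M_\omega$, the conclusion of the theorem for $j_\omega(\kappa)$ and $j_\omega(\lambda)$.
By the elementarity of $j_\omega$, the conclusion holds in $V$ for $\kappa$ and $\lambda$.
\end{proof}

\begin{cor}
Let $\kappa$ be the supremum of a strictly increasing $\omega$-sequence of supercompact cardinals.
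Then, in some forcing extension with the same cofinalities, $\kappa$ is a strong limit, $2^\kappa=\kappa^{++}$,
and every finite family of stationary subsets of $\kappa^+$ reflects simultaneously.
\end{cor}
\begin{proof}
By Solovay's theorem, $2^\kappa=\kappa^+$. Hausdorff's formula then gives $(\kappa^{++})^\kappa=\kappa^{++}$,
so Theorem~\ref{main} applies with $\lambda:=\kappa^{++}$.
\end{proof}

\end{document}
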